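# Multicasting in Large Random Networks: Exact Asymptotics of the Minimum Energy per Bit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A source must deliver a common message to all $k$ nodes of a random wireless network of area $A_k$, with no channel state information and no bandwidth limit. Jain, Kulkarni and Verdú determined the minimum energy per bit up to a constant factor for dense networks, and up to a factor $(\log k)^{\alpha/2}$ for extended networks, where $\alpha>2$ is the path loss exponent. We close both gaps.

For dense networks of growing area, the minimum is almost surely asymptotic to $N_0A_k\ln 2/\gamma$, where $\gamma$ is the integral of the path loss function over the plane. It is attained by a threshold relaying scheme, and for continuous path loss decode-and-forward cannot attain it. For extended networks, the minimum is almost surely $\Theta(k)$, and its ratio to $k$ converges in probability to a constant. The nodes need no location information in either case. We also show that flooding costs four times the optimum in dense networks and $\Theta(k(\log k)^{\alpha/2-1})$ in extended networks.

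## I. Introduction

### A. Prior Work

The minimum energy per bit of a point-to-point fading channel is known, and does not depend on receiver channel knowledge [3], [4]. For networks, Jain, Kulkarni and Verdú [1] proved a general lower bound and compared it with a flooding algorithm. They obtained the order $\Theta(A_k)$ for dense random networks with $A_k=o(k/\log k)$. For extended networks they obtained a lower bound $\Omega(k)$ and an upper bound $O(k(\log k)^{\alpha/2})$. In [2] they gave a linear programming lower bound. They showed that decode-and-forward is within a factor $k-1$ of it, and is optimal on acyclic networks.

Decode-and-forward with energy accumulation is studied in [5], and in [6] for dense networks. For $\alpha>2$, accumulation saves only a constant factor over ordinary multihop broadcast [7], and isolated nodes defeat flooding at any fixed power in an extended network [8]. These results concern particular classes of schemes.

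Several of our ideas have precedents. Gastpar and Vetterli [9] showed that many relays can make a cut-set bound asymptotically tight. The closest scheme to ours is that of Khisti, Erez and Wornell [10] for slow Rayleigh fading, in which a few well-placed nodes decode a first transmission and then serve as a distributed antenna array. Our relays react to single symbols and forward without decoding, so neither channel knowledge nor unbounded fades are needed.

When locations are known, linear energy in extended networks is to be expected from the theory of power-weighted spanning trees [11]. Our limit theorem uses subadditivity in the manner of Steele [12]. His monotonicity hypothesis is unavailable here, because an added node is both a helper and a destination.

### B. Summary of Results

Let $g$ be the path loss function and $\gamma=\int_{\mathbb R^2}g(|x|)\,dx$. The table gives $E_b/N_0$ when $A_k\to\infty$.

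| Setting | Bounds in [1] | This paper |
|---|---|---|
| Dense, optimum | $\Theta(A_k)$ if $A_k=o(k/\log k)$ | $\sim A_k\ln2/\gamma$ if $A_k=o(k)$ |
| Dense, flooding | $\Theta(A_k)$ if $A_k=o(k/\log k)$ | $\sim 4A_k\ln 2/\gamma$, same range |
| Density $\lambda$, optimum | $\Omega(k)$ and $O(k(\log k)^{\alpha/2})$ | $\sim k\,\Phi(\lambda)\ln2/\lambda$ |
| Density $\lambda$, flooding | $\Omega(k)$ and $O(k(\log k)^{\alpha/2})$ | $\Theta(k(\log k)^{\alpha/2-1})$ |

The third row holds in probability, and its order holds almost surely. The other rows hold almost surely. The constant $\Phi(\lambda)$ is defined by a limit and tends to $1/\gamma$ as $\lambda\to\infty$. We also find the exact limit for dense networks of bounded area.

Section II describes the model. Section III gives an achievability theorem for arbitrary networks, and Section IV shows that location information is unnecessary. Section V treats random networks. Section VI treats flooding and decode-and-forward.

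## II. System Model

### A. Channel Model

Node 1 is the source and nodes $2,\dots,k$ are destinations. At time $t$, node $j$ receives
$$y_{j,t}=\sum_{i\ne j}h_{ij,t}x_{i,t}+z_{j,t},\qquad h_{ij,t}=\sqrt{g_{ij}}\,H_{ij,t},$$
where $0<g_{ij}\le\bar g$. The noise variables are independent $\mathcal{CN}(0,N_0)$. The $H_{ij,t}$ are independent copies of an arbitrary circularly symmetric variable $H$ with $\mathbb E|H|^2=1$. No node knows the fading realizations.

This is the model of [1], with the fading law taken to be the same on all links up to scale. From now on $N_0=1$.

### B. Problem Setup

Each relay input is a function of that relay's past outputs. An error occurs if any destination decodes incorrectly. We measure energy per nat and write
$$\mathcal E=\frac{E_{b,\min}}{N_0\ln 2}.$$
Thus $\mathcal E$ is the infimum of all $E$ with the following property. For every $\epsilon>0$ there are codes with arbitrarily many messages $M$, error probability at most $\epsilon$, and mean total energy at most $(E+\epsilon)\ln M$. We write $\mathcal E(G)$ to show the dependence on the gain matrix $G=(g_{ij})$.

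**Lemma 1.**

*(a) Suppose a scheme of finite duration has a finite-valued source input $X$, has mean total energy $e$, and gives node $j$ an observation $Y_j$. Then $\mathcal E\le e/\min_jI(X;Y_j)$.*

*(b) We have $\mathcal E\le1/\min_jg_{1j}$.*

*(c) Given $G$ and $\eta>0$, there are a neighborhood $\mathcal U$ of $G$, a constant $K$, and a code for each large $M$ with these properties. On every network in $\mathcal U$ and for every message, the mean energy is at most $(\mathcal E(G)+\eta)\ln M$. The error probability tends to zero uniformly over networks and messages. No node ever spends more than $K\ln M$.*

*Proof:* Appendix A.

By (c), $\mathcal E$ is upper semicontinuous in $G$, hence measurable. Part (c) also lets us broadcast in successive subnetworks, each with a source that has already decoded, while all other nodes are silent. The energies of the stages add. We call a node *informed* once it has decoded.

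Our converses use a weighted form of [1, Theorem 1].

**Lemma 2.** *For every probability vector $(w_j)$ on the destinations,*
$$\mathcal E\ge\Big(\max_i\sum_{j\ne i}w_jg_{ij}\Big)^{-1}.$$

*Proof:* Suppose node $i$ spends mean energy $e_i\ln M$. As shown in [1, Section III and Appendix A], the information received by node $j$, in nats, is at most its mean received signal energy. Fano's inequality therefore gives $\sum_{i\ne j}e_ig_{ij}\ge1-o(1)$ for each destination $j$. Average these inequalities with weights $w_j$. ∎

## III. An Upper Bound on the Minimum Energy per Bit

The proof of Lemma 2 uses only the requirement that every destination collect one unit of energy per nat. We show that this requirement is also sufficient, provided that the energy is spread over many relays.

**Theorem 1.** *Fix $H$, $\bar g$, and positive numbers $g_0,E_0,\epsilon$. There is an $\eta>0$, independent of $k$, with the following property. Suppose that $g_{1j}\ge g_0$ for all $j\ge2$, and that $e_2,\dots,e_k\in[0,\eta]$ satisfy*
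$$\sum_{i\ge2}e_i\le E_0,\qquad \sum_{i\ge2,\;i\ne j}e_ig_{ij}\ge1\quad\text{for all }j\ge2.$$
*Then $\mathcal E\le\sum_{i\ge2}e_i+\epsilon$.*

The scheme has parameters $p,S,\tau$, and uses two slots for each symbol $X\sim\text{Bernoulli}(p)$. Put $q_i=P[|h_{1i}+z_i|^2>\tau]$.

> **Threshold relaying.**
> 1. In the first slot, the source sends $X$.
> 2. In the second slot, each node $i\ge2$ sends $\sqrt{Se_i/q_i}$ if its first output had squared modulus above $\tau$. Otherwise it is silent.
> 3. Node $j$ keeps its second output $Y_j$.

*Proof:* Let $J(p,S)=I(X;\sqrt{1+SX}\,Z)$, where $Z\sim\mathcal{CN}(0,1)$ is independent of $X$. This is nondecreasing in $S$, since scaling the output and adding noise simulates a smaller $S$. Lower semicontinuity of divergence gives
$$\liminf_{p\to0}\frac{J(p,S)}p\ge D\big(\mathcal{CN}(0,1+S)\,\|\,\mathcal{CN}(0,1)\big)=S-\ln(1+S).$$
We may therefore fix a large $S$, and then a small $p$, such that
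$$\frac{p(1+St)}{J(p,S)}\le t+\frac\epsilon2\qquad\text{for }0\le t\le E_0.\tag{1}$$
Set $\tau=\frac12\ln(1/\eta)$. All limits below are as $\eta\to0$.

*Energy.* When $X=0$, a relay transmits with probability $q_0=e^{-\tau}=\sqrt\eta$. Given $|h|=a$, the variable $|h+z|^2$ has density $e^{-t-a^2}I_0(2a\sqrt t)$, where the modified Bessel function $I_0$ increases to infinity. Choose $0<a_1<a_2$ with $P[a_1\le|H|\le a_2]>0$. Then, for every $i$,
$$\frac{q_i}{q_0}\ge P[a_1\le|H|\le a_2]\;e^{-\bar ga_2^2}\,I_0\big(2a_1\sqrt{g_0\tau}\big)=:\frac1\theta,$$
and $\theta\to0$. The mean energy per symbol is therefore at most
$$p\Big(1+S\sum_ie_i\Big)+\theta SE_0.\tag{2}$$

*Information.* We have $Y_j=z_j+\sum_{i\ge2,\,i\ne j}h_{ij}x_i$. Given $X$, the summands are independent and circularly symmetric. Given $X=0$, the signal variance is at most $\theta S\bar gE_0\to0$. Given $X=1$, it equals
$$\sigma_j^2=S\sum_{i\ge2,\;i\ne j}e_ig_{ij}\in[S,\,S\bar gE_0].$$
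Once $\theta\le1$, we also have $|x_i|^2\le S\eta/q_0=S\sqrt\eta$. Hence, for each $\delta>0$,
$$\sum_i\mathbb E\big[|h_{ij}x_i|^2;\,|h_{ij}x_i|>\delta\;\big|\;X=1\big]\le\sigma_j^2\,\mathbb E\big[|H|^2;\,\bar gS\sqrt\eta\,|H|^2>\delta^2\big]\to0.$$
This is Lindeberg's condition.

Take any sequence of admissible networks and destinations with $\eta\to0$, and pass to a subsequence on which $\sigma_j^2\to\sigma^2\ge S$. Then $(X,Y_j)$ converges in law to $(X,\sqrt{1+\sigma^2X}\,Z)$. Mutual information is lower semicontinuous under weak convergence, so
$$I(X;Y_j)\ge J(p,S)-o(1)\tag{3}$$
uniformly over admissible networks and destinations. Lemma 1(a), together with (1)–(3), completes the proof. ∎

*Remark 1:* A relay rarely transmits, but it is far more likely to do so when $X=1$. Noise alone creates this effect, so the theorem includes fading of constant modulus.

## IV. Coding Without Network Information

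In the minimal information framework of [1], nodes know neither locations nor gains, and all non-source nodes use the same functions. This restriction has no effect on the minimum energy per bit.

**Theorem 2.** *Fix $k$, $H$ and $0<g_0\le\bar g$. There is a sequence of codes, depending only on these data, in which all non-source nodes have the same relay and decoding functions, and which has the following property. On every network with gains in $[g_0,\bar g]$, the error probability tends to zero and the upper limit of the energy per nat is at most $\mathcal E(G)$.*

*Proof:* Fix $\eta>0$. Cover the compact set of gain matrices by finitely many neighborhoods $\mathcal U_a$ from Lemma 1(c), with centers $G_a$ and diameters at most $\eta$. Let $K$ be the largest of their constants. Choose $\delta>0$ so that every ball of radius $\delta$ in the compact set lies in some $\mathcal U_a$.

The nodes first train, as follows.

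1. The source takes label 1. In a silent slot, every other node uses the phase of its noise sample to draw a uniform label from $\{2,\dots,n\}$. The labels are distinct with probability at least $1-k^2/n$.
2. Each label receives $T$ slots, in which its owner sends unit pilots. Every other node averages $|y|^2-1$. This estimates its gain from the owner, or zero if the label is unused.
3. Each node announces its rounded estimates in further slots reserved for its label. A bit is sent as $T$ pilots or $T$ silences, and is read by comparing the same average with $g_0/2$.

The variables $|y|^2$ are uniformly integrable over all the networks considered, so the weak law of large numbers applies uniformly. Take $n$ large, the rounding fine, and then $T$ large. With probability at least $1-\eta/(1+kK)$, the nodes agree on a numbering and on an estimate of the gain matrix within distance $\delta$ of the truth.

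They then run the code of the first $\mathcal U_a$ that contains the $\delta$-ball about this estimate. Failed training contributes at most $\eta$ to the energy per nat. The training cost does not depend on $M$.

For large $M$, the error probability is therefore at most $2\eta$. The energy per nat is at most $3\eta$ plus the supremum of $\mathcal E$ over matrices within $\eta$ of a renumbering of $G$. Let $\eta\to0$ and use upper semicontinuity. ∎

## V. Large Random Networks

The source lies at the origin of the square $[0,\sqrt{A_k}]^2$. The other $k-1$ nodes are independent and uniform in the square. Write $\lambda_k=k/A_k$, and let $\mathcal E_k$ be the minimum energy per nat. Our almost sure statements hold for every joint distribution of the networks of different sizes. By Theorem 2, the upper bounds need no location information.

### A. Path Loss Model

As in [1], $g_{ij}=g(r_{ij})$, where $r_{ij}$ is the distance between the nodes. The function $g$ is nonincreasing, with $g(0)\le\bar g$ and $g(r)=r^{-\alpha}$ for $r\ge r_0$, where $\alpha>2$. By Lemma 1(b), one node can inform all nodes within distance $r$ at cost
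$$c(r)=1/g(r)\le\max(r,r_0)^\alpha.$$
Define
$$\gamma_s=\int_{\mathbb R^2}g\big((|x|-\sqrt2s)_+\big)\,dx.$$
Dominated convergence gives $\gamma_s\downarrow\gamma$ as $s\downarrow0$.

### B. Poisson Networks and Tilings

In the *Poisson network*, the non-source nodes form a Poisson process of intensity $\lambda_k$ in the square. Their number equals $k-1$ with probability at least $1/(e\sqrt k)$, and conditioning on this event gives the original model.

Call a sequence of events *negligible* if their probabilities are $O(k^{-D})$ for every $D$. Events negligible in the Poisson network are negligible in the original model. By the Borel–Cantelli lemma, they almost surely occur only finitely often.

Divide a Poisson network into $n$ equal square *blocks* of side $b\ge r_0$. List them as $B_1,\dots,B_n$, starting at the origin, so that consecutive blocks share a side.

**Lemma 3.** *Suppose the Poisson points in $B_i$ determine whether $B_i$ is "good", and determine a number $u_i\in[0,K]$. Assume the following.*

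- *Good blocks are nonempty.*
- *A good block $B_i$ can be informed at cost $u_i$ if $i=1$, or if $B_{i-1}$ is good and fully informed.*
- *$P[B_i\text{ is bad}]\le p\le1/2$ and $\mathbb Eu_i\le u$ for all $i$.*

*Then, for all $\epsilon,D>0$,*
$$P\big[\mathcal E>n(u+C_\alpha b^\alpha p+\epsilon)\big]\le Cn^{-D}.$$
*Here $C_\alpha$ depends only on $\alpha$, and $C$ depends only on $\alpha,K,\epsilon,D$ and an upper bound on $b$.*

*Proof:* Appendix B.

### C. Dense Random Networks

**Theorem 3.** *Suppose that $k/A_k\to\infty$.*

*(a) If $A_k\to\infty$, then with probability 1,*
$$\frac1{A_k}\,\frac{E_{b,\min}}{N_0}\longrightarrow\frac{\ln2}{\gamma}.$$

*(b) If $A_k\to A\in(0,\infty)$ and $g$ is continuous, then with probability 1, $E_{b,\min}/N_0\to(\ln2)/v(A)$, where*
$$v(A)=\max_\mu\min_x\int g(|x-y|)\,\mu(dy).$$
*Here $x$ ranges over $[0,\sqrt A]^2$, and $\mu$ over the probability measures on that square.*

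*Proof of converse in (a).* Place $\lfloor\sqrt{A_k}/s\rfloor^2$ disjoint cells of side $s$ in the square. Suppose $\nu$ of them contain non-source nodes, and select one such node from each.

If $x$ lies in the cell of a selected node $j$, and node $i$ is at $x_i$, then $g_{ij}\le g((|x-x_i|-\sqrt2s)_+)$. Integrating over the cells shows that the total gain from any node to the selected nodes is at most $\gamma_s/s^2$. Lemma 2 gives
$$\mathcal E_k\ge\nu s^2/\gamma_s.$$

In the Poisson network, cells are occupied independently with probability $1-e^{-\lambda_ks^2}$. If $A_k\ge\sqrt k$, Hoeffding's inequality makes any fixed deviation of the occupied fraction negligible. If $A_k<\sqrt k$, the existence of an empty cell is negligible. Thus, whenever $A_k\to\infty$ and $\lambda_k\to\lambda\in(0,\infty]$,
$$\liminf_k\frac{\mathcal E_k}{A_k}\ge\frac{1-e^{-\lambda s^2}}{\gamma_s}\quad\text{almost surely.}\tag{4}$$
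Take $\lambda=\infty$ and let $s\to0$.

*Proof of achievability in (a).* Fix $\epsilon\in(0,1)$. By convergence of Riemann sums, there are $\rho>0$ and $s_0\le r_0/3$ such that, for all $s\le s_0$,
$$s^2\sum_{a\in\mathbb Z^2,\;s|a|\le\rho}g(s|a|+\sqrt2s)\ge\frac\gamma{1+\epsilon}.\tag{5}$$
We next fix a large $b_0$, and then a large integer $m$. For large $k$, tile the square by blocks of side $b\in[b_0,2b_0]$, and tile each block by cells of side $s\in[s_0/2,s_0]$. Call a block good if each of its cells contains at least $m+1$ Poisson points.

Give each cell the budget $(1+\epsilon)s^2/\gamma$. Add $r_0^\alpha$ if the cell is within distance $\rho$ of the boundary of its block. Every point $x$ of the block then satisfies
$$\sum_{Q}\operatorname{budget}(Q)\,\inf_{y\in Q}g(|x-y|)\ge1,\tag{6}$$
where $Q$ ranges over the cells of the block. Near the boundary, the cell containing $x$ suffices. Elsewhere, (6) follows from (5). The total budget is $(1+\epsilon)b^2/\gamma+O(b)$, with an implied constant independent of $b_0$ and $m$.

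Consider a good block. If it is $B_1$, use the true source. Otherwise, choose a local source in a cell adjacent to the preceding good block, and inform it at cost $c(3s)\le r_0^\alpha$.

In every cell, divide $1+\epsilon$ times the budget equally among $m$ nodes other than the local source. Omitting a node's own contribution reduces its received energy by $O(1/m)$. For large $m$, (6) therefore verifies the hypotheses of Theorem 1, with $g_0=g(3b_0)$. The block is informed at cost
$$(1+\epsilon)^2b^2/\gamma+O(b)\le(1+\epsilon)^3b^2/\gamma,$$
provided that $b_0$ was chosen large enough.

The probability of a bad block tends to zero as $\lambda_k\to\infty$. If $A_k\ge\sqrt k$, apply Lemma 3. If $A_k<\sqrt k$, the existence of a bad block is negligible, and we simply add the block costs. Consequently, there is a $\lambda_0(\epsilon)$ such that, whenever $\lambda_k\ge\lambda_0(\epsilon)$ and $A_k\to\infty$,
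$$\{\mathcal E_k>(1+\epsilon)^4A_k/\gamma\}\quad\text{is negligible.}\tag{7}$$
This proves (a).

*Proof of (b).* The kernel $g(|x-y|)$ is continuous and symmetric. The minimax theorem gives probability measures $\mu,\mu'$ with
$$\int g(|x-y|)\,\mu(dy)\ge v(A)\ge\int g(|x-y|)\,\mu'(dy)\qquad\text{for all }x\text{ in the square}.$$
Rescale these measures to the square of area $A_k$, and divide it into a fixed large number of equal cells. For every fixed $m$, almost surely all cells eventually contain at least $m$ non-source nodes.

For the converse, apply Lemma 2 with weight $\mu'(Q)$ on one node in each cell $Q$. For achievability, apply Theorem 1 with energy $(1+\epsilon)\mu(Q)/(m\,v(A))$ on each of $m$ nodes in $Q$. By uniform continuity of $g$, the errors from rescaling and discretization are arbitrarily small for fine cells and large $k$. Let $\epsilon\to0$. ∎

*Remark 2:* For $g(r)=\min(1,r^{-4})$, Theorem 2 of [1] places $E_{b,\min}/(N_0A_k\ln2)$ between $2/145$ and $24$. The limit is $1/(2\pi)$.

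### D. Random Extended Networks

**Theorem 4.** *Let $A_k=k/\lambda$ with $\lambda$ fixed. There is a constant $\Phi(\lambda)\in(0,\infty)$, depending only on $\lambda$, $g$ and $H$, such that*
$$\frac1k\,\frac{E_{b,\min}}{N_0}\longrightarrow\frac{\Phi(\lambda)\ln2}{\lambda}\qquad\text{in probability and in }L^1.$$
*With probability 1,*
$$\sup_{s>0}\frac{1-e^{-\lambda s^2}}{\gamma_s}\le\liminf_k\frac{\mathcal E_k}{A_k}\le\limsup_k\frac{\mathcal E_k}{A_k}=\Phi(\lambda).$$
*Moreover, $\Phi(\lambda)\to1/\gamma$ as $\lambda\to\infty$, and $\Phi(\lambda)=\Theta(\lambda^{1-\alpha/2})$ as $\lambda\to0$.*

*Proof:* Let $W_L$ be the minimum energy per nat of the Poisson network of intensity $\lambda$ in $[0,L]^2$, with an added source at the origin. For these networks, negligible means of probability $O(L^{-D})$ for every $D$. Define
$$f(L)=\mathbb EW_L,\qquad\Phi=\Phi(\lambda)=\liminf_{L\to\infty}f(L)/L^2.$$
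We always have $W_L\le c(\sqrt2L)$, so negligible events contribute $o(1)$ to $f(L)$.

*Finiteness.* Put $b_0=\max(r_0,\lambda^{-1/2})$, and use blocks of side $b\in[b_0,2b_0]$. Call a block good if it contains a Poisson point. Lemma 3 applies with $p=e^{-1}$ and $u_i=(3b)^\alpha$. Outside a negligible event it gives $W_L\le Cb_0^{\alpha-2}L^2$, where $C$ depends only on $\alpha$. Hence
$$\Phi\le C\max(r_0,\lambda^{-1/2})^{\alpha-2}.\tag{8}$$

*Proof of achievability.* Fix $\epsilon>0$. Choose a large $R$ with $f(R)\le(\Phi+\epsilon)R^2$, and put $w=\ln R$. For large $L$, use blocks of side $b\in[R+2w,R+3w]$, divided into cells of side between $w/2$ and $w$. Call a block good if every cell contains a Poisson point. The probability of a bad block is at most
$$p=(2b/w)^2e^{-\lambda w^2/4},$$
so $b^\alpha p\to0$ as $R\to\infty$.

We cannot add an artificial source to each block, because an extra node might change the optimum. Instead we place the corner of a smaller square at an existing node.

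Choose coordinates in which $B_i=[0,b]^2$ and the origin is a corner shared with $B_{i-1}$. For $B_1$, keep the original coordinates. Let $z$ be the Poisson point of $B_i$ with least coordinate sum. If $z$ exists and $z_1+z_2\le2w$, let $U_i$ be the minimum energy of the subnetwork in $z+[0,R]^2\subset B_i$, with source $z$. Otherwise put $U_i=0$.

Given $z$, the points of $B_i$ with larger coordinate sum form a Poisson process of intensity $\lambda$. Therefore
$$\mathbb EU_i\le f(R),\qquad 0\le U_i\le c(\sqrt2R).$$

In a good block, $z_1+z_2\le2w$. The point $z$ is within distance $4w$ of a node of the preceding good block, or of the source if $i=1$. Inform $z$, and then inform $z+[0,R]^2$ at cost $U_i$.

Only $O(R/w)$ cells of the block are not contained in this square. Each lies within distance $O(w)$ of a cell that is contained in it, and can be informed at cost $O(w^\alpha)$. We may thus take
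$$u_i=U_i+CRw^{\alpha-1},$$
with $C$ independent of $R$. For $R$ large, Lemma 3 shows that
$$\{W_L>(\Phi+2\epsilon)L^2\}\quad\text{is negligible.}\tag{9}$$
Transferring (9) to the original model gives $\limsup_k\mathcal E_k/A_k\le\Phi$ almost surely. It also gives $\mathbb E(\mathcal E_k/A_k-\Phi)_+\to0$.

*Proof of converse.* By (9), $\mathbb E(W_L/L^2-\Phi)_+\to0$. By the definition of $\Phi$, $\liminf_L\mathbb E(W_L/L^2-\Phi)=0$. Together these imply
$$\mathbb E\,|W_L/L^2-\Phi|\to0.\tag{10}$$

Set $L=\sqrt{A_k}$, and take one sequence of independent uniform points in the square. Use the first $k-1$ for $\mathcal E_k$. Use the first $N$ for $W_L$, where $N$ is an independent Poisson variable of mean $k$.

Tile the square by cells of side between $\frac12\ln k$ and $\ln k$. Let $O_k$ be the event that the first $k-1$ points occupy every cell, so that $P[O_k]\to1$. The event $F_k=\{k\le N\le k+\sqrt k\}$ is independent of the points and has probability at least $1/4$ for large $k$. On $O_k\cap F_k$, informing the extra nodes one at a time gives
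$$W_L\le\mathcal E_k+(\sqrt k+1)\,c(2\ln k)=\mathcal E_k+o(k).$$
Hence, for large $k$,
$$P[\mathcal E_k\le(\Phi-2\epsilon)A_k]\le P[O_k^c]+4P[W_L\le(\Phi-\epsilon)A_k],$$
and the right side tends to zero by (10).

This proves convergence in probability and in $L^1$. A subsequence converges almost surely, so the almost sure upper limit equals $\Phi$. The stated bound on the lower limit is (4), which also shows that $\Phi>0$.

*Dependence on the density.* As $\lambda\to\infty$, (4) and (7) give $\Phi(\lambda)\to1/\gamma$. For $\lambda<1/(9r_0^2)$, Theorem 3 of [1] states that almost surely $\mathcal E_k\ge c_\alpha k\lambda^{-\alpha/2}$ for all large $k$, where $c_\alpha>0$ depends only on $\alpha$. Together with (8), this gives the order as $\lambda\to0$. ∎

## VI. Flooding and Decode-and-Forward

We use the energy accumulation rule of [1], [5]. A decode-and-forward scheme orders the nodes, with the source first, and assigns energies $e_i$ per nat so that
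$$\sum_{i\text{ before }j}e_ig_{ij}>1\qquad\text{for every }j\ge2.\tag{11}$$
Let $\mathcal E_{\rm DF}$ be the infimum of $\sum_ie_i$. In flooding, all non-source nodes use the same energy $e$ and transmit as soon as they decode. Flooding succeeds exactly when some order satisfies (11). Let $\mathcal E_{\rm flood}$ be the infimum of $e_1+(k-1)e$.

**Theorem 5.** *The following hold with probability 1.*

*(a) If $A_k\to\infty$ and $A_k=o(k/\log k)$, then $\mathcal E_{\rm flood}/A_k\to4/\gamma$.*

*(b) If in addition $g$ is continuous, then $\liminf_k\mathcal E_{\rm DF}/A_k\ge(1+\kappa)/\gamma$ for a constant $\kappa=\kappa(g)>0$.*

*(c) If $A_k=k/\lambda$, then $\mathcal E_{\rm flood}=\Theta(k(\log k)^{\alpha/2-1})$.*

*Proof of (a).* Tile the square by cells of side $s\in[s_0/2,s_0]$, with $s_0$ fixed and small. By the Chernoff bound, almost surely all cells eventually contain $(1\pm\epsilon)\lambda_ks^2$ nodes.

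For the converse, take a node in the corner cell opposite the source. The network lies in a quadrant whose apex is within $\sqrt2s$ of this node. Its total gain from non-source nodes is therefore at most $(1+\epsilon)\lambda_k\gamma_{2s_0}/4$. If $e_1=O(A_k)$, the source contributes only $O(A_k^{1-\alpha/2})=o(1)$. Hence
$$(k-1)e\ge\frac{(4-o(1))A_k}{(1+\epsilon)\gamma_{2s_0}}.$$

For achievability, choose $s_0$ small and then $K$ large, so that
$$s^2\sum_{a\in\{1,\dots,K\}^2}g(s|a|+\sqrt2s)\ge(1-\epsilon)\gamma/4.$$
With $e=4/((1-\epsilon)^3\lambda_k\gamma)$, a cell decodes once a diagonally adjacent $K\times K$ array of cells has transmitted.

The source informs its $2K\times2K$ corner array at constant cost. Order the rest of the bottom $2K$ rows column by column, and then the remaining cells row by row. Each of these cells has an earlier diagonally adjacent $K\times K$ array, so flooding succeeds. Let $\epsilon,s_0\to0$.

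*Proof of (b).* The function $\ln g$ is uniformly continuous. Choose $s_0$ so that $g(r')\le1.1\,g(r)$ whenever $|r-r'|\le\sqrt2s_0$, and tile by cells of side in $[s_0/2,s_0]$. Below, $C$ denotes constants depending only on $g$.

Suppose a scheme has total energy at most $(1+\kappa)A_k/\gamma$, and put $F(x)=\sum_ie_ig(|x-x_i|)$. By (11), $F\ge1$ at all non-source nodes. Almost surely, every point of the square is within $o(1)$ of such a node, so $F\ge1-o(1)$ throughout the square. Integrating over the square gives
$$\sum_ie_i\ge(1-o(1))\frac{A_k}\gamma,\qquad\int(F-1)_+\le(\kappa+o(1))A_k.\tag{12}$$

Call node $i$ heavy if $F(x_i)>3/2$, and light otherwise. Let $e_{\rm h}$ and $e_{\rm l}$ be the total energies of the two classes. The energy in any cell is at most $c(\sqrt2s_0)$ times the infimum of $F$ on that cell. This has two consequences.

- On a cell containing a heavy node, $F>4/3$, so $F\le4(F-1)$. By (12), $e_{\rm h}\le C(\kappa+o(1))A_k$.
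- A cell containing a light node has energy at most $C$. Thus all light nodes together contribute at most $C$ to $F$ at any point.

Multiply (11) by $e_j$ and sum over the light non-source nodes. Each pair of light nodes occurs at most once, and $g_{ij}=g_{ji}$. Therefore
$$e_{\rm l}-C\le\frac12\sum_{j\text{ light}}e_jF(x_j)+Ce_{\rm h}\le\frac34e_{\rm l}+Ce_{\rm h}.$$
The total energy is then at most $C(\kappa+o(1))A_k$. For small $\kappa$, this contradicts (12).

*Proof of (c).* Tile by cells of side $s$, with $\lambda s^2\in[C\ln k,4C\ln k]$ for a large constant $C$. Almost surely, all cell populations eventually lie in $[\lambda s^2/2,\,2\lambda s^2]$.

With $e_1=2c(3s)$ and $e=4c(3s)/(\lambda s^2)$, the source informs its own cell, and each informed cell informs its neighbors. The total energy is $O(ks^{\alpha-2})$, which is the upper bound.

For the converse, we quantify the isolated-node obstruction of [8]. Put $d^2=\ln k/(18\lambda)$. The quarter of the network farthest from the source contains $\Theta(k/\ln k)$ disjoint squares of side $3d$. In the Poisson network, each independently has probability $\lambda d^2k^{-1/2}$ of containing exactly one node, located in its central $d\times d$ square. The absence of such a square is negligible.

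The node in such a square is at distance at least $d=\Theta(s)$ from all others. Summing over cells, its total gain from non-source nodes is $O(s^2\cdot s^{-\alpha})$. If $e_1\le ks^{\alpha-2}$, the source contributes $o(1)$, and (11) forces $e=\Omega(s^{\alpha-2})$. In either case the total energy is $\Omega(ks^{\alpha-2})$. ∎

## VII. Discussion and Conclusion

In dense networks, the lower bound of [1] is asymptotically exact. The only cost that survives is that of delivering one unit of energy per nat to every location. Flooding pays four times as much because a corner node hears only one quadrant. In extended networks, the minimum energy is linear in $k$, and a logarithmic penalty is unavoidable for flooding because all nodes must transmit strongly enough to reach the most isolated one.

Two questions about extended networks remain open. First, we have no closed form for $\Phi(\lambda)$ at finite density. Even for one noncoherent wideband relay, the scheme of [13] meets the cut-set bound only for some gains. Second, we have identified the almost sure upper limit with $\Phi(\lambda)$, but not the almost sure lower limit. That would follow from a suitable bound on the energy increase caused by removing a few nodes.

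Our results concern energy alone. Theorem 1 may require very many relays, and Theorem 2 very long messages.

## Appendix A: Proof of Lemma 1

*(a)* Repeated use of the scheme gives a memoryless channel from $X$ to each $Y_j$. A random code with typical codewords achieves every rate below $\min_jI(X;Y_j)$ at all the finitely many destinations, with energy $e+o(1)$ per use.

*(b)* A point-to-point link of gain $g$ has minimum energy per nat $1/g$, even without channel knowledge [4, Theorem 1]. Use a code for the weakest link. Every other destination can simulate that link by scaling its output and adding noise, which it can obtain from silent slots.

*(c)* Start with a nearly optimal code for $G$ with many messages and small error probability. Replace every input of modulus above $K'$ by zero. The original and modified runs agree unless some original input exceeds $K'$. This event has probability $o(K'^{-2})$ as $K'\to\infty$, because the inputs have finite second moments. The block length is fixed, so the mean energy and error probability increase by $o(1)$.

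By Markov's inequality, we can retain a positive fraction of the messages, independent of their number, for which both energy and error probability are nearly as good. Thus, for each $\delta>0$, there is a code with bounded inputs and $M_1$ messages, where $\ln M_1\ge1/\delta$, such that every message has error probability less than $\delta$ and mean energy less than $(\mathcal E(G)+\delta)\ln M_1$.

For bounded inputs, the output laws of one slot under $G$ and $G'$ differ in total variation by
$$O\Big(\sum_{i\ne j}\big|\sqrt{g_{ij}}-\sqrt{g'_{ij}}\big|\Big).$$
To see this, use the same fading variables in both networks, compare the shifted Gaussian laws, and use $\mathbb E|H|\le1$. The strict inequalities above therefore persist on a neighborhood $\mathcal U$ of $G$.

Concatenate with an outer code over $M_1$ letters of relative distance $4\delta$. The Gilbert–Varshamov bound provides a rate of at least
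$$(1-4\delta)\ln M_1-\ln2\ge(1-5\delta)\ln M_1$$
nats per letter. Given the message, inner blocks fail independently, each with probability below $\delta$. The probability that a fraction $2\delta$ of them fail tends to zero, uniformly on $\mathcal U$.

The energy per nat is at most $(\mathcal E(G)+\delta)/(1-5\delta)+o(1)$. The inputs are bounded and the length is $O(\ln M)$, which gives the constant $K$. Take $\delta$ small. ∎

## Appendix B: Proof of Lemma 3

Inform the blocks in order. Consider a maximal run of $j$ bad blocks. One transmission informs this run and the following block, if there is one. It is made by a node in the preceding good block, or by the source if the run begins at $B_1$. The range needed is at most $\sqrt2(j+2)b\le5jb$, so the cost is at most $(5jb)^\alpha$.

Let $N_j$ be the number of strings of $j$ consecutive bad blocks, so that $\mathbb EN_j\le np^j$. Put $\ell=\lceil\ln^2n\rceil$. Except with probability $n2^{-\ell}$, no run is longer than $\ell$, and then
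$$\mathcal E\le Z:=\sum_{i=1}^nu_i+(5b)^\alpha\sum_{j\le\ell}j^\alpha N_j.$$
We have $\mathbb EZ\le n(u+C_\alpha b^\alpha p)$, where $C_\alpha=5^\alpha\sum_{j\ge1}j^\alpha2^{1-j}$.

The blocks are independent, and changing one changes $Z$ by at most $\Delta=K+(5b)^\alpha\ell^{\alpha+2}$. McDiarmid's inequality [14] gives
$$P[Z>\mathbb EZ+\epsilon n]\le\exp(-2\epsilon^2n/\Delta^2).$$
Both error probabilities are $O(n^{-D})$ for every $D$. ∎
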